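\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sT}{\mathsf{T}}

\title[Mixing of generalised matrix equilibrium states]{The period and the rate of mixing of a generalised matrix equilibrium state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Generalised matrix equilibrium states are the equilibrium states of products of positive powers of norms of matrix products. I.~D. Morris characterised mixing for these measures in the case of a single irreducible tuple which contains an invertible matrix. He later showed, for any number of tuples of invertible matrices, that total ergodicity implies $\psi$-mixing, and asked whether the rate is exponential. In this article we treat any number of tuples of arbitrary real matrices. We give an algebraic formula for the period of every ergodic equilibrium state, and hence a necessary and sufficient condition for mixing, and we prove that up to this period the measure is always exponentially $\psi$-mixing. We also show that the periods of the ergodic equilibrium states sum to at most the product of the dimensions, and that they are subject to no other restriction.
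\end{abstract}
\maketitle

\section{Introduction}

Fix $N\geq 2$. We write $\Sigma_N:=\{1,\ldots,N\}^{\mathbb{N}}$ for the full shift, $\sigma$ for the shift map and $\mathcal{M}_\sigma$ for the set of invariant Borel probability measures. A \emph{word} is a nonempty finite sequence $w=i_1\cdots i_n$ of symbols. We denote its length by $|w|$ and its cylinder by $[w]$, and $x|_n$ is the word formed by the first $n$ symbols of $x\in\Sigma_N$. By a \emph{potential} we mean a function $\Psi$ from words to $[0,\infty)$ such that $\Psi(uv)\leq\Psi(u)\Psi(v)$. Its pressure and its average with respect to $\mu\in\mathcal{M}_\sigma$ are
\[P(\Psi):=\lim_{n\to\infty}\frac1n\log\sum_{|w|=n}\Psi(w),\qquad \Lambda(\Psi,\mu):=\lim_{n\to\infty}\frac1n\int\log\Psi(x|_n)\,d\mu(x).\]
If $\mu$ is ergodic then $\frac1n\log\Psi(x|_n)\to\Lambda(\Psi,\mu)$ almost everywhere by Kingman's theorem. The variational principle of \cite{CFH} states that $P(\Psi)$ is the supremum of $h(\mu)+\Lambda(\Psi,\mu)$ over $\mathcal{M}_\sigma$, where $h$ is the entropy, and the maximising measures are the \emph{equilibrium states} of $\Psi$. We call $\Psi$ \emph{quasimultiplicative} if there are $c>0$ and a finite set of words $F$ such that $\max_{w\in F}\Psi(uwv)\geq c\Psi(u)\Psi(v)$ for all $u,v$. Such potentials are described by a theorem of D.-J. Feng \cite[Theorem 5.5]{Fe}:

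\begin{theorem}\label{th:feng}
Let $\Psi$ be a quasimultiplicative potential which is not identically zero. Then $P(\Psi)>-\infty$, $\Psi$ has a unique equilibrium state $\mu$, this measure is ergodic, and there is $K>0$ such that
\[K^{-1}\Psi(w)\leq e^{|w|P(\Psi)}\mu([w])\leq K\Psi(w)\]
for every word $w$.
\end{theorem}

Given a tuple $\sA=(A_1,\ldots,A_N)\in M_d(\R)^N$ we write $A_w:=A_{i_n}\cdots A_{i_1}$, and we write $\Lambda(\sA,\mu)$ for the average of the potential $\|A_w\|$. The tuple of all products of length $n$ is denoted by $\sA_n$. We call $\sA$ \emph{irreducible} if it preserves no nonzero proper subspace. This article concerns the potentials
\begin{equation}\label{eq:Phi}
\Phi(w):=\prod_{j=1}^k\big\|A^{(j)}_w\big\|^{\beta_j},\qquad \sA^{(j)}\in M_{d_j}(\R)^N,\quad\beta_j>0,
\end{equation}
whose equilibrium states are called \emph{generalised matrix equilibrium states}. They include the equilibrium states of Falconer's singular value function, which arise in the dimension theory of self-affine sets.

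When $k=1$ and the tuple is irreducible and nonzero there is a unique equilibrium state \cite{FK}, but it need not be mixing \cite{Mo18}. Under the assumption that one of the matrices is invertible, the main theorem of Morris \cite{Mo19} shows that mixing fails precisely when the matrices cyclically permute $\ell>1$ complementary subspaces of dimension $d/\ell$ which give rise to distinct equilibrium states of $\sA_\ell$. An example in that article shows that this is false without invertibility, and the non-invertible case was left open. For general $k$ and invertible matrices, Bochi and Morris \cite{BM} proved that $\Phi$ has at most $d_1\cdots d_k$ ergodic equilibrium states. In the same setting Morris \cite{Mo21} bounded the period of each of them by $d_1\cdots d_k$, proved that the totally ergodic ones are $\psi$-mixing, and asked whether the rate is exponential. He also showed that for $k>1$ mixing can fail although none of the tuples $\sA^{(j)}$ has the cyclic form above. For $k=1$, Piraino \cite{Pi} obtained an exponential rate for invertible, proximal and strongly irreducible tuples, and for even integer exponents under a primitivity assumption; he also proved the weak Bernoulli property for primitive tuples. A further sufficient condition for $\psi$-mixing is given in \cite{MP}. Our purpose is to determine the period and to prove exponential mixing for all potentials \eqref{eq:Phi}, with no assumption of invertibility or irreducibility.

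An ergodic measure $\mu$ is said to have \emph{period} $q$ if exactly $q$ roots of unity are eigenvalues of the operator $f\mapsto f\circ\sigma$ on $L^2(\mu)$. In this case $\mu$ is the average of $q$ distinct measures $\mu_0,\ldots,\mu_{q-1}$, its \emph{periodic components}, which are cyclically permuted by $\sigma$ and are totally ergodic for $\sigma^q$. For every $n$ the measure $\mu$ then has $\gcd(n,q)$ ergodic components with respect to $\sigma^n$, each of which is $\sigma^q$-invariant.

The period will be read from the tensor product $\sT$ defined by $T_i:=A_i^{(1)}\otimes\cdots\otimes A_i^{(k)}$. In a suitable basis $\sT$ is block upper triangular with irreducible diagonal blocks. These tuples are unique up to order and similarity, and we call them the \emph{blocks} of $\sT$. A block $\sB$ is \emph{dominant} for an ergodic measure $\mu$ if $\Lambda(\sB,\mu)=\Lambda(\sT,\mu)>-\infty$. By \cite[Theorem 1.7]{FK}, $\Lambda(\sT,\mu)$ is the maximum of $\Lambda(\sB,\mu)$ over all blocks, so a dominant block exists whenever $\Lambda(\Phi,\mu)>-\infty$.

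For a matrix $B$ with spectral radius $\rho(B)>0$, let $m(B)$ be the number of complex eigenvalues of modulus $\rho(B)$, counted with algebraic multiplicity. If $m(B)=1$ we call $B$ \emph{proximal}. For a nonzero irreducible tuple $\sB$ define
\begin{align*}
r(\sB)&:=\min\{m(B_w)\colon\rho(B_w)>0\},\\
q(\sB)&:=\gcd\{|w|\colon\rho(B_w)>0\text{ and }m(B_w)=r(\sB)\}.
\end{align*}
These sets are nonempty by Lemma \ref{le:close} below. A \emph{cyclic splitting} of length $\ell$ for $\sB$ is a decomposition of the underlying space as $\bigoplus_{t\in\Z/\ell\Z}U_t$, with every $U_t$ nonzero and $B_iU_t\subseteq U_{t+1}$ for all $i$ and $t$. The summands may have different dimensions. Two summands $U_t$, $U_{t'}$ are \emph{indistinguishable} if $\rho(B_w|_{U_t})=\rho(B_w|_{U_{t'}})$ whenever $\ell$ divides $|w|$, and the splitting is \emph{separated} if no two distinct summands are indistinguishable. Our main result is the following.

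\begin{theorem}\label{th:main}
Let $\Phi$ be given by \eqref{eq:Phi} and suppose that $P(\Phi)>-\infty$. Let $\mu$ be an ergodic equilibrium state of $\Phi$, let $\sB$ be any block of $\sT$ which is dominant for $\mu$, and put $q:=q(\sB)$. Then:
\begin{enumerate}[(i)]
\item The measure $\mu$ has period $q$.
\item There exist $K>0$ and $\theta\in(0,1)$ such that each periodic component $\mu_t$ of $\mu$ satisfies
\begin{equation}\label{eq:psi}
\big|\mu_t\big([u]\cap\sigma^{-|u|-n}[v]\big)-\mu_t([u])\mu_t([v])\big|\leq K\theta^n\mu_t([u])\mu_t([v])
\end{equation}
whenever $|u|$, $|v|$ and $n\geq0$ are multiples of $q$.
\item The tuple $\sB$ has a separated cyclic splitting of length $q$. In every cyclic splitting of $\sB$ the summands $U_t$ and $U_{t+q}$ are indistinguishable for all $t$.
\end{enumerate}
In particular $\mu$ is mixing if and only if $q(\sB)=1$, if and only if in every cyclic splitting of $\sB$ all of the summands are indistinguishable. In this case $\mu$ is exponentially $\psi$-mixing, in the sense that it satisfies \eqref{eq:psi} for all $u$, $v$ and $n$.
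\end{theorem}

Part (ii) answers the question of \cite{Mo21}. By \cite{FO} it also implies that the natural extension of $(\sigma^q,\mu_t)$ is isomorphic to a (possibly trivial) Bernoulli shift. In the setting of \cite{Mo19} there is only one block, and we obtain:

\begin{corollary}\label{co:one}
Let $\sA\in M_d(\R)^N$ be irreducible and nonzero, and for $s>0$ let $\nu_s$ be the equilibrium state of $\|A_w\|^s$. Then $\nu_s$ has period $q:=q(\sA)\leq d$ for every $s$. Its periodic components are the equilibrium states, with exponent $s$, of the restrictions of $\sA_q$ to the summands of a cyclic splitting of length $q$. The following are equivalent:
\begin{enumerate}[(i)]
\item $q(\sA)=1$.
\item For some $s>0$, the measure $\nu_s$ is mixing.
\item For some $s>0$, the measure $\nu_s$ is ergodic for $\sigma^p$ for every prime $p\leq d$.
\item For every $s>0$, the measure $\nu_s$ is exponentially $\psi$-mixing.
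\end{enumerate}
If some $A_i$ is invertible then all of the summands have dimension $d/q$.
\end{corollary}

The last sentence recovers the theorem of \cite{Mo19}. The non-invertible example of that article is
\[A_1=\begin{pmatrix}0&1&2\\2&0&0\\1&0&0\end{pmatrix},\qquad A_2=\begin{pmatrix}0&2&1\\1&0&0\\2&0&0\end{pmatrix}.\]
Here every product of odd length is similar to its negative, while $A_1^2A_2^2$ and $A_1^2A_2^4$ are proximal, so $q(\sA)=2$.

To prove Theorem \ref{th:main} we first need to remove invertibility from the finiteness theorem of \cite{BM}:

\begin{theorem}\label{th:count}
Let $\Phi$ be given by \eqref{eq:Phi} and suppose that $P(\Phi)>-\infty$. Then every ergodic equilibrium state of $\Phi$ is the equilibrium state of a quasimultiplicative potential $\Psi$ such that $P(\Psi)=P(\Phi)$ and $\Psi\leq K\Phi$ for some $K>0$. No block of $\sT$ is dominant for two different ergodic equilibrium states. Every ergodic equilibrium state has finite period, and the sum of these periods is at most $d_1\cdots d_k$.
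\end{theorem}

For example, for $0<s<d$ the singular value function $\|A_w^{\wedge\lfloor s\rfloor}\|^{1+\lfloor s\rfloor-s}\|A_w^{\wedge\lceil s\rceil}\|^{s-\lfloor s\rfloor}$ of an arbitrary tuple in $M_d(\R)^N$ has at most $\binom{d}{\lfloor s\rfloor}\binom{d}{\lceil s\rceil}$ ergodic equilibrium states whenever its pressure is finite. The bounds in Corollary \ref{co:one} and Theorem \ref{th:count} cannot be improved:

\begin{proposition}\label{pr:sharp}
Let $d_1,\ldots,d_k$ and $q_1,\ldots,q_n$ be positive integers with $\sum_i q_i\leq\prod_jd_j$. Then for some $N$ there is a potential \eqref{eq:Phi} with exactly $n$ ergodic equilibrium states, whose periods are $q_1,\ldots,q_n$. Moreover, whenever $1\leq q\leq d$ there is an irreducible tuple $\sA$ of $d\times d$ matrices with $q(\sA)=q$.
\end{proposition}

Several of our ideas are adapted from earlier work. The use of quasimultiplicative potentials built from finite invariant families of subspaces is due to Bochi and Morris \cite{BM}. They work with algebraic groups, which are not available here; we use instead the elementary Lemma \ref{le:box}, together with a graph modelled on the bimachines of automata theory \cite{Sc}. The passage to exterior powers with simple top Lyapunov exponent follows \cite{Mo21}, and our transfer operator is a version on this graph of the operator used in \cite{GL,Pi}. The construction of the cyclic splitting modifies an argument of \cite{Mo19}, and similar splittings occur in the Perron--Frobenius theory of positive maps \cite{EH}. Lemma \ref{le:rigid} extends a criterion for $k=1$ from \cite{Mo18}.

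\section{Auxiliary lemmas}

The letters $K$ and $c$ denote positive constants which do not depend on the words under consideration and which may change from line to line. We will use the following facts repeatedly.

Say that a potential $\Psi$ \emph{carries} a measure $\mu$ if $\Psi\leq K\Phi$ and $\Lambda(\Psi,\mu)=\Lambda(\Phi,\mu)$. If $\Psi$ carries an equilibrium state $\mu$ of $\Phi$, then by the variational principle $P(\Psi)=P(\Phi)$ and $\mu$ is an equilibrium state of $\Psi$.

Identify $(\Sigma_N,\sigma^n)$ with the full shift on $N^n$ symbols. The restriction $\Phi_n$ of $\Phi$ to words whose length is divisible by $n$ then has the form \eqref{eq:Phi}, with tensor product $\sT_n$ and pressure $nP(\Phi)$. If $\mu$ is an ergodic equilibrium state of $\Phi$, then each of its finitely many $\sigma^n$-ergodic components $\nu$ is an equilibrium state of $\Phi_n$, because $h$ and $\Lambda$ are affine. Since $\nu\ll\mu$ we also have $\Lambda(\sB_n,\nu)=n\Lambda(\sB,\mu)$ for every tuple $\sB$.

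The norm of the exterior power $A^{\wedge r}$ is the product of the $r$ largest singular values of $A$, and its spectral radius is the product of the $r$ largest moduli of eigenvalues. Thus $A$ is proximal if and only if $\rho(A^{\wedge2})<\rho(A)^2$. If $\rho(A)>0$, then $\rho(A^{\wedge r})=\rho(A)^r$ exactly when $r\leq m(A)$, and for such $r$ the matrix $A^{\wedge r}$ is proximal exactly when $r=m(A)$. If $\Lambda(\sA,\mu)>-\infty$, we call the largest $r$ such that $\Lambda(\sA^{\wedge r},\mu)=r\Lambda(\sA,\mu)$ the \emph{multiplicity} of $\sA$ for $\mu$. Since $\|(A^{\wedge r})^{\wedge2}\|=\|A^{\wedge(r-1)}\|\,\|A^{\wedge(r+1)}\|$, for this $r$ we have
\begin{equation}\label{eq:simple}
\Lambda\big((\sA^{\wedge r})^{\wedge2},\mu\big)<2\Lambda(\sA^{\wedge r},\mu).
\end{equation}

Our first lemma is a form of a well-known consequence of irreducibility.

\begin{lemma}\label{le:close}
Let $\sB$ be a nonzero irreducible tuple acting on $V$. Then for every nonzero $\xi\in V$ the vectors $B_w\xi$ span $V$. Moreover there are $c>0$ and a finite set of words $F$ such that for all words $u,v$,
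\[\max_{a,b\in F}\rho(B_{uavb})\geq c\|B_u\|\,\|B_v\|.\]
\end{lemma}
\begin{proof}
The common kernel of the $B_i$ is a proper invariant subspace and so is zero. The span of the vectors $B_w\xi$ is therefore a nonzero invariant subspace, and equals $V$. Let $\mathcal R$ be the algebra spanned by the $B_w$, and choose $F$ so that $\{B_a\colon a\in F\}$ spans $\mathcal R$. Let $X,Y\in\mathcal R$ be nonzero. By the first assertion there is $Z\in\mathcal R$ with $YZX\neq0$, and then there is $Z'\in\mathcal R$ such that $H:=Z'YZX$ fixes a nonzero vector. As $H$ is not nilpotent, $\tr H^n\neq0$ for some $n\geq1$. Since $H^n\in\mathcal RY\mathcal RX$, it follows that $\tr(B_bYB_aX)\neq0$ for some $a,b\in F$. By compactness $\max_{a,b\in F}|\tr(B_bYB_aX)|\geq c\|X\|\|Y\|$ for all $X,Y\in\mathcal R$, and the result follows.
\end{proof}

If $E_1,\ldots,E_k$ are Euclidean spaces, a \emph{box} is a subset $W=W_1\times\cdots\times W_k$ of $E_1\times\cdots\times E_k$ in which each $W_j$ is a linear subspace of $E_j$.

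\begin{lemma}\label{le:box}
Let $X\subseteq E_1\times\cdots\times E_k$ be nonempty. Then there exist a finite family $\mathcal W$ of boxes covering $X$, a finite set $X_0\subseteq X$ and $c>0$ with the following properties.
\begin{enumerate}[(i)]
\item If $S=(S_1,\ldots,S_k)$ is a tuple of linear maps such that $SX\subseteq X$, then $S$ maps each member of $\mathcal W$ into a member of $\mathcal W$.
\item If $W\in\mathcal W$ and each $f_j$ is a linear map from $E_j$ to a Euclidean space, then there is $\xi\in X_0$ such that $\|f_j(\xi_j)\|\geq c\|f_j|_{W_j}\|$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a box $W$ \emph{essential} if $X\cap W$ is nonempty and is not covered by finitely many boxes properly contained in $W$. By induction on $\sum_j\dim W_j$, for every box $W$ the set $X\cap W$ is covered by finitely many essential boxes. Let $\mathcal W$ be such a cover of $X$. In (i), if $W\in\mathcal W$ then the boxes $W\cap S^{-1}\widetilde W$ with $\widetilde W\in\mathcal W$ cover $X\cap W$, so one of them equals $W$.

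In (ii) we may ignore those $j$ for which $W_j=\{0\}$. After composing with suitable functionals and rescaling, it suffices to treat the case in which each $f_j$ is a functional of norm one on $W_j$. Each set $\{\xi\in W\colon f_j(\xi_j)=0\}$ is then a box properly contained in $W$, so there is $\xi\in X\cap W$ with $f_j(\xi_j)\neq0$ for all $j$. This condition is open in $(f_j)$, and the set of such tuples $(f_j)$ is compact, which yields $X_0$ and $c$.
\end{proof}

We now construct the potentials on which the rest of the article is based. Suppose that $g$ is a word such that $A_g^{(j)}$ is proximal for every $j$. Let $\lambda_j$ be the leading eigenvalue of $A_g^{(j)}$, and let $\xi_j$ and $\eta_j$ be right and left eigenvectors for $\lambda_j$ with $\langle\eta_j,\xi_j\rangle=1$. Then $\lambda_j^{-n}(A_g^{(j)})^n$ converges to $R_j:=\xi_j\eta_j^\top$. Let $\mathcal W$ and $\mathcal W'$ be the families given by Lemma \ref{le:box} for the sets
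\[\big\{(A_w^{(j)}\xi_j)_{j=1}^k\colon w\text{ a word}\big\}\quad\text{and}\quad\big\{((A_w^{(j)})^\top\eta_j)_{j=1}^k\colon w\text{ a word}\big\}\]
respectively. By part (i) of that lemma, for every symbol $i$ and all $W\in\mathcal W$, $W'\in\mathcal W'$ we may choose boxes $Wi\in\mathcal W$ and $iW'\in\mathcal W'$ such that
\[A_i^{(j)}W_j\subseteq(Wi)_j,\qquad (A_i^{(j)})^\top W'_j\subseteq(iW')_j\qquad\text{for all }j.\]
We extend this notation to words by $W(uv):=(Wu)v$ and $(uv)W':=u(vW')$. The same inclusions then hold with a word in place of $i$.

A \emph{vertex} is a pair $p=(W,W')\in\mathcal W\times\mathcal W'$. To it we attach the spaces
\[E_{p,j}:=W_j/\big(W_j\cap(W_j')^\perp\big)\]
with their quotient Euclidean norms. A \emph{path} with label $w$ is a triple $\gamma=(W,w,W')$ with $W\in\mathcal W$ and $W'\in\mathcal W'$. It leads from the vertex $p=(W,wW')$ to the vertex $p'=(Ww,W')$. Since $A_w^{(j)}$ maps $W_j$ into $(Ww)_j$ and $(wW')_j^\perp$ into $(W'_j)^\perp$, it induces a linear map $A_\gamma^{(j)}\colon E_{p,j}\to E_{p',j}$, and
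\begin{equation}\label{eq:compress}
\|A_\gamma^{(j)}\|\leq\|A_w^{(j)}\|,\qquad\|(A_\gamma^{(j)})^{\wedge2}\|\leq\|(A_w^{(j)})^{\wedge2}\|.
\end{equation}
The path $(W,uv,W')$ is the concatenation of $(W,u,vW')$ and $(Wu,v,W')$, and its induced maps are the compositions of theirs. This gives a bijection between paths labelled $uv$ and pairs consisting of a path labelled $u$ and a path labelled $v$ which starts where the first one ends. Consequently
\[\Psi_g(w):=\sum_{\gamma\text{ labelled }w}\omega(\gamma),\qquad\text{where }\omega(\gamma):=\prod_{j=1}^k\|A_\gamma^{(j)}\|^{\beta_j},\]
defines a potential. Every word labels the same finite number of paths, so $\Psi_g\leq K\Phi$.

\begin{lemma}\label{le:psi}
The potential $\Psi_g$ is quasimultiplicative. If $z$ is a word such that every $A_z^{(j)}$ is proximal, and some block $\sB$ of $\sT$ satisfies both $\rho(B_g)=\rho(T_g)$ and $\rho(B_z)=\rho(T_z)$, then
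\[\Psi_g(z)\geq\prod_{j=1}^k\rho(A_z^{(j)})^{\beta_j}.\]
In particular $\Psi_g(g)>0$.
\end{lemma}
\begin{proof}
Write $\pi_{W'_j}$ for the orthogonal projection onto $W_j'$. For each of the finitely many vertices $p'=(\widetilde W,W')$ this projection induces an injective map on $E_{p',j}$. Hence for $\gamma=(W,w,W')$ the norm $\|A_\gamma^{(j)}\|$ is within a constant factor of $\|\pi_{W'_j}A_w^{(j)}|_{W_j}\|$. Define $\varphi(w):=\prod_j|\langle\eta_j,A_w^{(j)}\xi_j\rangle|^{\beta_j}$. We claim that there are constants $K_{a,b}$ and a finite set of words $F$ such that
\begin{equation}\label{eq:compare}
\varphi(awb)\leq K_{a,b}\Psi_g(w),\qquad\Psi_g(w)\leq K\max_{a',b'\in F}\varphi(a'wb')
\end{equation}
for all words $a,w,b$. The first inequality holds because $(A_a^{(j)}\xi_j)_j$ lies in a member of $\mathcal W$ and $((A_b^{(j)})^\top\eta_j)_j$ lies in a member of $\mathcal W'$. For the second, fix $W$ and $W'$. Lemma \ref{le:box}(ii), applied to $W$ and the maps $\pi_{W'_j}A_w^{(j)}$, gives a word $a'$ from a fixed finite set such that $\|\pi_{W'_j}A_{a'w}^{(j)}\xi_j\|\geq c\|\pi_{W'_j}A_w^{(j)}|_{W_j}\|$ for all $j$. Applied to $W'$ and the functionals $\langle\,\cdot\,,A^{(j)}_{a'w}\xi_j\rangle$, it gives a word $b'$ from a fixed finite set such that $|\langle\eta_j,A^{(j)}_{a'wb'}\xi_j\rangle|\geq c\|\pi_{W'_j}A_{a'w}^{(j)}\xi_j\|$ for all $j$. This proves the claim.

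Given $u$ and $v$, choose $a,b,a',b'\in F$ with $\varphi(aub)\geq c\Psi_g(u)$ and $\varphi(a'vb')\geq c\Psi_g(v)$. Apply Lemma \ref{le:box} to the set of all tuples $(A_w^{(j)})_j$ in $\prod_jM_{d_j}(\R)$. The union of the resulting boxes is closed and is invariant under rescaling of each coordinate. It contains $(A^{(j)}_{bg^na'})_j$ for every $n$, so it contains $(Y_j)_j$, where $Y_j:=A^{(j)}_{a'}R_jA_b^{(j)}$. The functionals $f_j(Y):=\langle\eta_j,A^{(j)}_{vb'}YA^{(j)}_{au}\xi_j\rangle$ satisfy
\[\prod_j|f_j(Y_j)|^{\beta_j}=\varphi(aub)\varphi(a'vb'),\qquad\prod_j|f_j(A_w^{(j)})|^{\beta_j}=\varphi(auwvb').\]
Since there are only finitely many possibilities for $Y_j$, Lemma \ref{le:box}(ii) gives a word $w$ from a fixed finite set with $|f_j(A_w^{(j)})|\geq c|f_j(Y_j)|$ for all $j$. By \eqref{eq:compare} we obtain $\Psi_g(uwv)\geq c\Psi_g(u)\Psi_g(v)$, so $\Psi_g$ is quasimultiplicative.

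Now let $z$ and $\sB$ be as in the statement, and let $R'_j$ be the leading eigenprojection of $A_z^{(j)}$. The matrices $\bigotimes_jR_j$ and $\bigotimes_jR'_j$ are limits of normalised powers of $T_g$ and $T_z$. They are therefore block upper triangular, and by hypothesis their diagonal blocks $S$ and $S'$ in the position of $\sB$ are nonzero. By Lemma \ref{le:close} there are words $a,b$ with $SB_bS'B_aS\neq0$. Hence $R_jA_b^{(j)}R'_jA_a^{(j)}R_j\neq0$ for every $j$, and so $\varphi(az^nb)\prod_j\rho(A_z^{(j)})^{-n\beta_j}$ converges to a positive limit. Since $\varphi(az^nb)\leq K_{a,b}\Psi_g(z)^n$, the stated inequality follows on taking $n$-th roots.
\end{proof}

\section{Proof of Theorem \ref{th:count}}

For $\mathbf r=(r_1,\ldots,r_k)$ with $1\leq r_j\leq d_j$, define
\[\Phi^{\mathbf r}(w):=\prod_{j=1}^k\big\|(A_w^{(j)})^{\wedge r_j}\big\|^{\beta_j/r_j}\leq\Phi(w).\]
This is again a potential of the form \eqref{eq:Phi}; let $\sT^{\mathbf r}$ be its tensor product. For each $\mathbf r$ and each block $\sC$ of $\sT^{\mathbf r}$ choose, if possible, one word $g$ such that every $(A_g^{(j)})^{\wedge r_j}$ is proximal and $\rho(C_g)=\rho(T_g^{\mathbf r})$. Form the potential $\Psi_g\leq K\Phi^{\mathbf r}$ associated to $\Phi^{\mathbf r}$ and $g$. Let $\mathcal F$ be the finite family of quasimultiplicative potentials so obtained. If $\rho(T_z)>0$, then Lemma \ref{le:psi} applies to $z$ with $r_j:=m(A_z^{(j)})$, and gives
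\begin{equation}\label{eq:cover}
\max_{\Psi\in\mathcal F}\Psi(z)\geq\prod_{j=1}^k\rho(A_z^{(j)})^{\beta_j}.
\end{equation}

\begin{lemma}\label{le:two}
Let $\mu,\mu'\in\mathcal M_\sigma$ be ergodic, and suppose that some block $\sB$ of $\sT$ is dominant for both of them. Then some $\Psi\in\mathcal F$ carries both $\mu$ and $\mu'$.
\end{lemma}
\begin{proof}
Choose points $x$ and $x'$ at which Kingman's theorem holds, for $\mu$ and $\mu'$ respectively, for each of the potentials $\|B_w\|$, $\|A_w^{(j)}\|$ and $\Psi\in\mathcal F$. Put $u:=x|_n$ and $v:=x'|_n$. By Lemma \ref{le:close} and dominance there is a word $z=uavb$, with $a$ and $b$ taken from a fixed finite set, such that
\[\prod_j\rho(A_z^{(j)})=\rho(T_z)\geq\rho(B_z)\geq c\|B_u\|\|B_v\|\geq e^{-o(n)}\prod_j\|A_u^{(j)}\|\|A_v^{(j)}\|.\]
On the other hand $\rho(A_z^{(j)})\leq K\|A_u^{(j)}\|\|A_v^{(j)}\|$ for each $j$. It follows that $\rho(A_z^{(j)})\geq e^{-o(n)}\|A_u^{(j)}\|\|A_v^{(j)}\|$ for each $j$ separately. By \eqref{eq:cover} there is a single $\Psi\in\mathcal F$ such that for infinitely many $n$,
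\[K\Psi(u)\Psi(v)\geq\Psi(z)\geq e^{-o(n)}\Phi(u)\Phi(v).\]
Thus $\Lambda(\Psi,\mu)+\Lambda(\Psi,\mu')\geq\Lambda(\Phi,\mu)+\Lambda(\Phi,\mu')>-\infty$. Since $\Psi\leq K\Phi$, the lemma follows.
\end{proof}

Let $\mu$ be an ergodic equilibrium state of $\Phi$. It has a dominant block, so Lemma \ref{le:two} with $\mu'=\mu$ shows that it is carried by some $\Psi\in\mathcal F$. Hence $P(\Psi)=P(\Phi)$ and $\mu$ is the equilibrium state of $\Psi$. We record for later use that, by Theorem \ref{th:feng},
\begin{equation}\label{eq:upper}
\mu([w])\leq Ke^{-|w|P(\Phi)}\Phi(w)
\end{equation}
for every word $w$. If two ergodic equilibrium states share a dominant block, then by Lemma \ref{le:two} they are equilibrium states of the same $\Psi\in\mathcal F$, so they are equal by Theorem \ref{th:feng}. Since $\sT$ has at most $d_1\cdots d_k$ blocks, $\Phi$ has at most that many ergodic equilibrium states.

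The same bound applies to $\Phi_n$ for every $n$. The ergodic equilibrium states of $\Phi$ therefore have, in total, at most $d_1\cdots d_k$ ergodic components with respect to $\sigma^n$. This shows that each of them has finite period. Taking $n$ to be a common multiple of the periods gives the bound on their sum, and the theorem is proved.

\section{Proof of Theorem \ref{th:main}}

Throughout this section $q$ denotes the period of $\mu$, which is finite by Theorem \ref{th:count}. We prove (ii) and (iii) with this value of $q$, and then show that $q=q(\sB)$.

\subsection{The rate of mixing}
The periodic components of $\mu$ are totally ergodic equilibrium states of $\Phi_q$, so it suffices to prove \eqref{eq:psi} when $\mu$ is totally ergodic. If $r_j$ is the multiplicity of $\sA^{(j)}$ for $\mu$, then $\Phi^{\mathbf r}$ carries $\mu$. Replacing $\Phi$ with $\Phi^{\mathbf r}$ and rescaling the matrices, we may assume by \eqref{eq:simple} that $P(\Phi)=0$ and that
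\begin{equation}\label{eq:gap}
\Lambda\big((\sA^{(j)})^{\wedge2},\mu\big)<2\Lambda(\sA^{(j)},\mu)\qquad\text{for all }j.
\end{equation}
Let $\mathcal F$ be the family associated to this new potential, and let $\Psi\in\mathcal F$ carry $\mu$. Since $\|A^{\wedge r}\|^{1/r}\leq\|A^{\wedge2}\|^{1/2}$ for $r\geq2$, it follows from \eqref{eq:gap} that $\Psi$ must arise from $\mathbf r=(1,\ldots,1)$. Thus $\Psi=\Psi_g$ is constructed from the tuples $\sA^{(j)}$ themselves, and
\begin{equation}\label{eq:gibbs}
K^{-1}\Psi(w)\leq\mu([w])\leq K\Psi(w).
\end{equation}

Fix $\alpha\in(0,1]$ such that $2\alpha<\beta_j$ for all $j$. For a path $\gamma$ and a word $w$ define
\begin{align*}
\omega'(\gamma)&:=\max_j\Big(\|(A_\gamma^{(j)})^{\wedge2}\|^\alpha\|A_\gamma^{(j)}\|^{\beta_j-2\alpha}\prod_{l\neq j}\|A_\gamma^{(l)}\|^{\beta_l}\Big),\\
\Psi'(w)&:=\sum_{\gamma\text{ labelled }w}\omega'(\gamma).
\end{align*}
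Clearly $\omega'\leq\omega$ and $\Psi'\leq\Psi$. By \eqref{eq:compress} and \eqref{eq:gap}, for $\mu$-almost every $x$ we have $\limsup_n\frac1n\log\Psi'(x|_n)<\Lambda(\Phi,\mu)=\Lambda(\Psi,\mu)$. Using \eqref{eq:gibbs} and dominated convergence we deduce that
\begin{equation}\label{eq:small}
\varepsilon_n:=\sum_{|w|=n}\Psi'(w)\leq K\int\frac{\Psi'(x|_n)}{\Psi(x|_n)}\,d\mu(x)\longrightarrow0.
\end{equation}

Consider families $f=(f_p)$, indexed by the vertices, of functions $f_p\colon\prod_jE_{p,j}\to\mathbb C$ such that
\[f_p(t_1y_1,\ldots,t_ky_k)=|t_1|^{\beta_1}\cdots|t_k|^{\beta_k}f_p(y_1,\ldots,y_k)\]
for all real $t_j$. Let $\|f\|_\infty$ be the supremum of $|f_p(y)|$ over all $p$ and all tuples $y$ of unit vectors. Let $[f]$ be the least constant such that $|f_p(y)-f_p(y')|\leq[f]\,\|y_j\wedge y'_j\|^\alpha$ whenever $y$ and $y'$ are tuples of unit vectors which differ only in coordinate $j$. The families with $\|f\|:=\|f\|_\infty+[f]<\infty$ form a Banach space $\mathcal H$. It is a space of H\"older functions on a finite union of products of projective spaces, so its unit ball is compact with respect to $\|\cdot\|_\infty$. Define
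\[(L_wf)_p(y):=\sum_{\gamma}f_{p'}\big(A_\gamma^{(1)}y_1,\ldots,A_\gamma^{(k)}y_k\big),\]
where the sum is over all paths $\gamma$ with label $w$ which start at $p$, and $p'$ is the endpoint of $\gamma$. Then $L_{uv}=L_uL_v$, and $L:=\sum_{i=1}^NL_i$ satisfies $L^n=\sum_{|w|=n}L_w$. We claim that
\begin{equation}\label{eq:DF}
\|L_wf\|_\infty\leq\Psi(w)\|f\|_\infty,\qquad[L_wf]\leq K\Psi(w)\|f\|_\infty+\Psi'(w)[f].
\end{equation}

The first inequality is immediate. For the second, fix $\gamma$ and let $y,y'$ be tuples of unit vectors which differ only in coordinate $j$. Write $A:=A_\gamma^{(j)}$, $\beta:=\beta_j$ and $\delta:=\|y_j\wedge y_j'\|$. We may suppose that $\tau:=\|Ay_j\|\geq\tau':=\|Ay'_j\|$ and, changing a sign if necessary, that $\|y_j-y_j'\|\leq\sqrt2\delta$. The terms indexed by $\gamma$ in $(L_wf)_p(y)$ and $(L_wf)_p(y')$ differ by at most $\prod_{l\neq j}\|A_\gamma^{(l)}\|^{\beta_l}$ times
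\[(\tau^\beta-\tau'^\beta)\|f\|_\infty+\tau'^\beta\left(\frac{\|Ay_j\wedge Ay'_j\|}{\tau\tau'}\right)^\alpha[f],\]
where the second summand is omitted if $\tau'=0$. Since $\tau-\tau'\leq\sqrt2\|A\|\delta$ and $t\mapsto t^\beta$ is $\alpha$-H\"older on $[0,1]$, the first summand is at most $K\|A\|^\beta\delta^\alpha\|f\|_\infty$. Since $\tau'^\beta(\tau\tau')^{-\alpha}\leq\tau'^{\beta-2\alpha}$, the second is at most $\|A\|^{\beta-2\alpha}\|A^{\wedge2}\|^\alpha\delta^\alpha[f]$. Summing over $\gamma$ proves the claim.

By \eqref{eq:gibbs} and \eqref{eq:DF}, the operator norm of $L_w$ on $\mathcal H$ satisfies
\begin{equation}\label{eq:Lw}
\|L_w\|\leq K\mu([w]).
\end{equation}
Moreover the powers of $L$ are uniformly bounded in both norms, and $\|L^nf\|\leq K\|f\|_\infty+\varepsilon_n\|f\|$. By \eqref{eq:small} we have $\varepsilon_n<1$ for some $n$. These properties and the compactness of the unit ball are the hypotheses of the theorem of Ionescu Tulcea and Marinescu \cite{IM} (see also \cite{He}). That theorem gives a finite subset $Z$ of the unit circle, bounded projections $\Pi_\zeta$ with $L\Pi_\zeta=\Pi_\zeta L=\zeta\Pi_\zeta$, and $\theta\in(0,1)$ such that
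\begin{equation}\label{eq:spectral}
\Big\|L^n-\sum_{\zeta\in Z}\zeta^n\Pi_\zeta\Big\|\leq K\theta^n.
\end{equation}
Put $\Pi_\zeta:=0$ for $\zeta\notin Z$. The operator $\Pi_1$ is the Ces\`aro limit of $L^n$, so it preserves non-negativity.

We next express $\mu$ in terms of $L$. Let $e\in\mathcal H$ be given by $e_p(y):=\prod_j\|y_j\|^{\beta_j}$. Let $I(f)$ be the sum, over those $p$ for which every $E_{p,j}$ is nonzero, of the mean value of $f_p$ on the product of the unit spheres. The mean of $\|Ay\|^\beta$ over a unit sphere is at least $c\|A\|^\beta$, so $I(L_we)\geq c\Psi(w)$. By \eqref{eq:gibbs} this gives $I(L^ne)\geq c$ for all $n$, and hence $I(\Pi_1e)>0$. Define $e_*:=\Pi_1e$ and $J(f):=I(\Pi_1f)/I(e_*)$. Then $Le_*=e_*$, $J\circ L=J$ and $J(e_*)=1$, so the non-negative numbers $J(L_we_*)$ are the cylinder measures of a $\sigma$-invariant probability measure. By \eqref{eq:Lw} this measure is at most $K\mu$, and since $\mu$ is ergodic it equals $\mu$. Using \eqref{eq:Lw} and \eqref{eq:spectral} we obtain
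\begin{equation}\label{eq:expand}
\begin{split}
\mu\big([u]\cap\sigma^{-|u|-n}[v]\big)&=J(L_uL^nL_ve_*)\\
&=\sum_{\zeta\in Z}\zeta^nJ(L_u\Pi_\zeta L_ve_*)+O\big(\theta^n\mu([u])\mu([v])\big)
\end{split}
\end{equation}
uniformly in $u$, $v$ and $n$.

For $|\zeta|=1$ let $Q_\zeta$ be the orthogonal projection of $L^2(\mu)$ onto $\{f\colon f\circ\sigma=\zeta f\}$. Multiplying \eqref{eq:expand} by $\zeta^{-n}$, averaging over $n$ and applying the mean ergodic theorem yields
\[J(L_u\Pi_\zeta L_ve_*)=\zeta^{|u|}\int_{[u]}Q_\zeta\mathbf 1_{[v]}\,d\mu\]
for all $u$ and $v$. In particular $Q_\zeta=0$ when $\zeta\notin Z$. The eigenvalues of the ergodic measure $\mu$ thus form a finite group and so are roots of unity. By total ergodicity the only eigenvalue is $1$. The sum in \eqref{eq:expand} therefore equals $\mu([u])\mu([v])$, and (ii) is proved.

\subsection{Cyclic splittings}
We return to the original potential $\Phi$. The proof of (iii) depends on the following description of the dominant blocks.

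\begin{lemma}\label{le:rigid}
Let $\mu$ be an ergodic equilibrium state of $\Phi$ and let $\sB$ be dominant for $\mu$. Then a block $\sB'$ of $\sT$ is dominant for $\mu$ if and only if $\rho(B'_w)=\rho(B_w)$ for every word $w$.
\end{lemma}
\begin{proof}
If the spectral radii agree, then Lemma \ref{le:close} gives $c\|B_u\|^2\leq\rho(B'_{uaub})\leq K\|B'_u\|^2$ for suitable $a,b$, so $\sB'$ is dominant.

Conversely, suppose that $\sB'$ is dominant. We claim that if $z$ is a word and $\rho(B''_z)=\rho(T_z)>0$ for some dominant block $\sB''$, then $\rho(B_z')=\rho(T_z)$. Indeed, $\sB''$ is dominant both for $\mu$ and for the invariant measure on the periodic orbit of $zzz\cdots$. By Lemma \ref{le:two} some $\Psi\in\mathcal F$ carries both measures, and Theorem \ref{th:feng} then gives
\[\lim_{n\to\infty}\mu([z^n])^{1/n}=e^{-|z|P(\Phi)}\prod_j\rho(A_z^{(j)})^{\beta_j}.\]
Let $0<\varepsilon<\min_j\beta_j$. The potential $\|B'_w\|^\varepsilon\prod_j\|A_w^{(j)}\|^{\beta_j-\varepsilon}$ has the form \eqref{eq:Phi} and carries $\mu$. Applying \eqref{eq:upper} to this potential shows that the same limit is at most $e^{-|z|P(\Phi)}\rho(B_z')^\varepsilon\prod_j\rho(A_z^{(j)})^{\beta_j-\varepsilon}$. Hence $\rho(B'_z)\geq\rho(T_z)$, which proves the claim.

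Now fix $w$ with $\rho(B_w)>0$. Choose an integer $M\geq1$ so large that
\[M\Lambda(\sB'',\mu)+\log\rho(B''_w)<M\Lambda(\sB,\mu)+\log\rho(B_w)\]
for every block $\sB''$ which is not dominant. Let $x$ be a point at which Kingman's theorem holds for every block. By Lemma \ref{le:close} there are words $z_n=(x|_{Mn})a_nw^nb_n$, with $a_n$ and $b_n$ in a fixed finite set, such that
\[\liminf_{n\to\infty}\tfrac1n\log\rho(B_{z_n})\geq M\Lambda(\sB,\mu)+\log\rho(B_w).\]
For every block $\sB''$, submultiplicativity gives
\[\limsup_{n\to\infty}\tfrac1n\log\rho(B''_{z_n})\leq M\Lambda(\sB'',\mu)+\log\rho(B''_w).\]
For large $n$ the spectral radius of $T_{z_n}$ is therefore attained on a dominant block, and the claim gives $\rho(B'_{z_n})\geq\rho(B_{z_n})$. Comparing the last two displays with $\sB''=\sB'$, we find that $\rho(B'_w)\geq\rho(B_w)$. The reverse inequality follows by symmetry.
\end{proof}

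Let $V$ be the space on which $\sB$ acts. For a subspace $U$ and $n\geq1$ write $\sB_nU:=\spn\{B_w\xi\colon|w|=n,\ \xi\in U\}$, and put $\sB_0U:=U$. Then $\sB_n\sB_{n'}U=\sB_{n+n'}U$, and by Lemma \ref{le:close} the space $\sB_nU$ is nonzero whenever $U$ is nonzero.

Let $U_0$ be a minimal nonzero $\sB_q$-invariant subspace and put $U_t:=\sB_tU_0$. By minimality $U_q=U_0$, and by irreducibility $V=U_0+\cdots+U_{q-1}$. We claim that $\sB_q$ acts irreducibly on each $U_t$, where $0\leq t<q$. If $U\subseteq U_t$ is nonzero and $\sB_q$-invariant, then $\sB_{q-t}U$ is a nonzero $\sB_q$-invariant subspace of $U_0$ and so equals $U_0$. Hence $U\supseteq\sB_qU=\sB_tU_0=U_t$, as claimed.

It follows that $V$ is the direct sum of some of the spaces $U_t$, and that the restrictions of $\sB_q$ to these spaces are blocks of $\sT_q$. Each periodic component $\nu$ of $\mu$ satisfies $\Lambda(\sB_q,\nu)=\Lambda(\sT_q,\nu)$, so one of these restrictions is dominant for $\nu$. By Theorem \ref{th:count} applied to $\Phi_q$, no restriction is dominant for two of the $q$ components. The direct sum therefore involves all $q$ spaces, so $V=\bigoplus_tU_t$ is a cyclic splitting of length $q$, and dominance defines a bijection between its summands and the periodic components. By Lemma \ref{le:rigid} applied to $\Phi_q$, the splitting is separated.

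Now let $V=\bigoplus_{t\in\Z/\ell\Z}U_t$ be an arbitrary cyclic splitting. If $U\subseteq U_t$ is nonzero and $\sB_\ell$-invariant, then $\bigoplus_{n=0}^{\ell-1}\sB_nU$ is $\sB$-invariant and equals $V$, so $U=U_t$. The restrictions of $\sB_\ell$ to the summands are thus blocks of $\sT_\ell$, and every $\sigma^\ell$-ergodic component $\nu$ of $\mu$ has a dominant summand. Since
\[\big\|B_{x|_{(n+1)\ell}}|_{U_t}\big\|\leq K\big\|B_{(\sigma x)|_{n\ell}}|_{U_{t+1}}\big\|,\]
if $U_t$ is dominant for $\nu$ then $U_{t+1}$ is dominant for $\sigma_*\nu$. Hence every summand $U_t$ is dominant for some component $\nu$, and $U_{t+q}$ is then dominant for $\sigma_*^q\nu=\nu$. By Lemma \ref{le:rigid} applied to $\Phi_\ell$, these two summands are indistinguishable. This proves (iii).

\subsection{The formula for the period}
By (iii) the length of every separated cyclic splitting of $\sB$ divides $q$, and $q$ is the largest such length. In particular $q$ depends only on $\sB$. To compute it we may therefore suppose that $\Phi(w)=\|B_w\|$. This potential is quasimultiplicative by Lemma \ref{le:close}, so its equilibrium state $\mu$ satisfies the inequalities of Theorem \ref{th:feng}.

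Let $r$ be the multiplicity of $\sB$ for $\mu$, let $\sD:=\sB^{\wedge r}$, and let $\sC$ be a block of $\sD$ which is dominant for $\mu$. The potential $\|C_w\|^{1/r}$ carries $\mu$. Applying \eqref{eq:upper} to it gives $\|B_w\|\leq K\|C_w\|^{1/r}$, and it follows that
\begin{equation}\label{eq:radii}
\rho(C_w)=\rho(D_w)=\rho(B_w)^r
\end{equation}
for every word $w$. Thus if $\rho(B_w)>0$ then $m(B_w)\geq r$, with equality if and only if $D_w$ is proximal. Let $G$ be the set of words $w$ such that $D_w$ is proximal. By \eqref{eq:radii}, $C_w$ is proximal for every $w\in G$.

The set $G$ is nonempty. Indeed, let $u=x|_n$ for a $\mu$-typical point $x$, and use Lemma \ref{le:close} to choose $g=uaub$ with $\rho(C_g)\geq c\|C_u\|^2$. Then $\rho(D_g)^2\geq c\|C_u\|^4$ and $\rho(D_g^{\wedge2})\leq K\|D_u^{\wedge2}\|^2$, so by \eqref{eq:simple} we have $g\in G$ when $n$ is large. We conclude that $r=r(\sB)$, and that $q(\sB)$ equals $\ell:=\gcd\{|w|\colon w\in G\}$.

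By (iii) applied to the potential $\|C_w\|^{1/r}$, the tuple $\sC$ has a cyclic splitting of length $q$. Hence $\tr C_w=0$ unless $q$ divides $|w|$. If $w\in G$ then $\tr C_w^n\neq0$ for all large $n$, so $q$ divides $|w|$. Thus $q$ divides $\ell$.

To see that $\ell$ divides $q$, it suffices to construct a separated cyclic splitting of $\sC$ of length $\ell$. Fix $g\in G$, let $\lambda$ be the leading eigenvalue of $D_g$, and let $\xi$ and $\eta$ be right and left eigenvectors of $C_g$ for $\lambda$ with $\langle\eta,\xi\rangle=1$. Suppose that $\langle\eta,C_w\xi\rangle\neq0$. Then $\lambda^{-n}D_{g^nw}$ converges to a matrix of rank one whose diagonal block $C_w\xi\eta^\top$ has nonzero trace. This limit is proximal, and proximality is an open condition, so $g^nw\in G$ for all large $n$. It follows that $\ell$ divides $|w|$.

Define $U_t:=\spn\{C_w\xi\colon|w|\equiv t\bmod\ell\}$. These spaces span the whole space, and $C_iU_t\subseteq U_{t+1}$. Suppose that $\sum_t\xi_t=0$ with $\xi_t\in U_t$. For any word $w$, the previous paragraph shows that $\langle\eta,C_w\xi_t\rangle=0$ for all but one value of $t$, and hence for all $t$. By Lemma \ref{le:close} every $\xi_t$ is zero, so the sum is direct. Finally, given $t$, write $g=g'g''$ with $|g'|\equiv t\bmod\ell$, where $g''$ may be empty. The matrix $C_{g''g'}$ has the same characteristic polynomial as $C_g$ and so is proximal, and its leading eigenvector is $C_{g'}\xi\in U_t$. Hence $U_t$ is nonzero, and the spectral radius of $C_{g''g'}$ is strictly larger on $U_t$ than on any other summand. The splitting is therefore separated. This gives $q=\ell=q(\sB)$, which is (i).

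If $q=1$ then $\mu$ is exponentially $\psi$-mixing by (ii), and all summands of every cyclic splitting of $\sB$ are indistinguishable by (iii). If $q>1$ then $\mu$ is not totally ergodic, hence not mixing, and (iii) provides a separated cyclic splitting with more than one summand. This establishes the final assertions of Theorem \ref{th:main}.

\section{Proof of Proposition \ref{pr:sharp}}

Choose a set $S\subseteq\prod_j\{1,\ldots,d_j\}$ of cardinality $\sum_iq_i$ and a permutation $\pi$ of $S$ whose cycles have lengths $q_1,\ldots,q_n$. We use $S$ as the alphabet. (Here and below, if the alphabet has only one symbol we add a second symbol whose matrices are zero.) For $i=(i_1,\ldots,i_k)\in S$, let $A_i^{(j)}$ send the standard basis vector with index $i_j$ to the one with index $\pi(i)_j$, and send the other basis vectors to zero. Then $\Phi(w)=1$ if each symbol of $w$ after the first is the image under $\pi$ of its predecessor, and $\Phi(w)=0$ otherwise. Hence $P(\Phi)=0$, and the ergodic equilibrium states are exactly the measures on the $n$ periodic orbits defined by the cycles of $\pi$.

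For the second assertion, partition the standard basis of $\R^d$ into $q$ nonempty classes indexed by $\Z/q\Z$. Let $\sA$ consist of all matrix units which send a basis vector in some class $t$ to a basis vector in class $t+1$. Every matrix unit is a product of these matrices, so $\sA$ is irreducible. The products with nonzero spectral radius are the diagonal matrix units, which are proximal. The lengths of the corresponding words are the positive multiples of $q$, so $q(\sA)=q$.

\section{Proof of Corollary \ref{co:one}}

Here $\sT=\sA$ is its own only block, so by Theorem \ref{th:main} every $\nu_s$ has period $q=q(\sA)$. In the proof of Theorem \ref{th:main}(iii) we found a cyclic splitting of length $q$ whose summands correspond bijectively, by dominance, to the periodic components of $\nu_s$. In particular $q\leq d$. If $U_t$ is dominant for a component, then the potential $\|A_w|_{U_t}\|^s$, defined on words whose length is divisible by $q$, carries that component. Since $\sA_q$ acts irreducibly on $U_t$, the component is the unique equilibrium state of this potential.

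The equivalence of (i), (ii) and (iv) is contained in Theorem \ref{th:main}. For a prime $p$, the measure $\nu_s$ is ergodic for $\sigma^p$ if and only if $p$ does not divide $q$. As $q\leq d$, this shows that (i) and (iii) are equivalent. Finally, if some $A_i$ is invertible then $\dim U_t\leq\dim U_{t+1}$ for all $t\in\Z/q\Z$, so each of these dimensions equals $d/q$.

\end{document}
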